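\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage{sectsty}
\subsectionfont{\mdseries\itshape}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newcommand{\pf}{\noindent{\em Proof.}\ }
\newcommand{\qed}{\hfill $\Box$}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Om}{\Omega}
\newcommand{\OL}{\breve{\Omega}}
\newcommand{\nb}{\nabla}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\flr}[1]{\lfloor #1 \rfloor}
\newcommand{\HdR}{H_{\mathrm{dR}}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Gr}{\operatorname{Gr}}

\begin{document}

\title{Independence of the Irregular Hodge Filtration\\ via General Fibers}
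\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Yu's theorem that the hypercohomology of each step
of the irregular Hodge filtration is independent of the good
compactification. Removing a few general fibers of the function reduces the
theorem to a dimension count in classical Hodge theory. Neither weak
factorization nor any computation on a blowup is needed.
\end{abstract}

\section*{Introduction}

\subsection{The goal}

Consider a regular function $f$ on a smooth quasi-projective variety $U$
over $\CC$, and put $\nb=d+df$. A \textit{good compactification} of $(U,f)$
is a smooth complete variety $X$, containing $U$ as a dense open subset,
such that $S=X\setminus U$ is a normal crossing divisor and $f$ extends to
a morphism $X\to\PP^1$. Let $P=f^*(\infty)$. Extending a construction of
Deligne for curves \cite{DMR}, Yu \cite{Yu} attaches to each $\lam\in\RR$
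the subcomplex $F_X^\lam(\nb)$ of $(\Om_X^\bullet(*S),\nb)$ with terms
\[
F_X^\lam(\nb)^p=\left\{\begin{array}{ll}
\Om_X^p(\log S)\big(\flr{(p-\lam)P}\big) & \text{if $p\geq\lam$,}\\
0 & \text{if $p<\lam$.}\end{array}\right.
\]
The images of the spaces $\HH^k(X,F_X^\lam(\nb))$ in
$\HdR^k(U,\nb)=\HH^k(U,(\Om_U^\bullet,\nb))$ form the \textit{irregular
Hodge filtration}. The main theorem of that paper, \cite[Thm.1.7]{Yu}, says
that the spaces $\HH^k(X,F_X^\lam(\nb))$ themselves, and not just their
images, are determined by $(U,f)$. Our purpose is to give a simpler proof
of it (Thm.\ref{Thm:Main}).

\medskip
Yu connects two compactifications by a chain of blowups and blowdowns,
using the weak factorization theorem \cite{W}. For a single blowup he
filters the relevant quotient sheaves by line bundles on the exceptional
divisor and bounds their degrees. The result has been extended to
non-degenerate compactifications by Chen and Yu \cite{CY}, and to stacks by
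Wang \cite{Wang}, again through weak factorization. Invariance under a
single blowup of closely related sheaves is proved by Kelly and Miyazaki
\cite{KM} and by Koizumi \cite{Koi}. A second route describes the
filtration through direct images of filtered $\mathcal{D}$-modules and
relies on the theory of mixed Hodge modules; see \cite{ESY} and \cite{SY}.

\medskip
The proof below starts from the following observation. Let $\mu=m/N$ be a
positive rational number and let $Z$ be the divisor $f^m=t$ for a general
$t\in\CC$. Then
\[ \mu P-\tfrac1N Z=\tfrac1N\Div\big((f^m-t)^{-1}\big). \]
For logarithmic forms twisted by a rational multiple of a principal
divisor, the total dimension of the cohomology can be read off on the open
part. Pullback to a larger compactification is injective by Serre duality,
so it is bijective. The price for replacing $\mu P$ by $\mu P-Z/N$ is a
term supported on $Z$, and this term carries no twist at all because $Z$
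does not meet $P$.

The only Hodge theory we use is Deligne's degeneration theorem for the
ordinary logarithmic de Rham complex, which concerns one compactification
and no function. The techniques are classical. For $f=0$ the theorem is due
to Deligne \cite[\S3.2]{HodgeII}. Adding a general divisor to the boundary
and passing to a cyclic cover is the method of Esnault and Viehweg for
vanishing theorems \cite{EV}. The two steps of Lemma \ref{Lemma:Count} go
back to \cite[II.3, II.6]{Del163} and \cite[\S\S2--3]{EV}, and we include
their proofs. General fibers are also known to govern $\HdR(U,\nb)$ through
the cohomology of the pair $(U,f^{-1}(t))$; see \cite{QZ} and the references
there. What we have not found in the literature is the reduction of Yu's
theorem to these facts, which is Prop.\ref{Prop:Terms}.

\subsection{The structure of the paper}

The whole proof is in \S\ref{Sect:Indep}. It consists of two lemmas and one
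exact sequence. \S\ref{Sect:Local} is a complement, not needed for the
theorem. It shows that the same lemmas give the statement on direct images
that Yu obtains in the course of his proof, as well as the independence for
cohomology with compact support.

\subsection{Notations and conventions}

Varieties are equidimensional, but may be disconnected or empty. A
\textit{completion} of a smooth variety $W$ is a pair $(X,S)$ where $X$ is
smooth and complete, $S$ is a normal crossing divisor and $W=X\setminus S$.
We do not require $X$ to be projective or $S$ to be simple. For a divisor
$D$ with real coefficients supported on $S$, we set
\[ \OL^p_X(D)=\OL^p_{X,S}(D):=\Om_X^p(\log S)\otimes\OO_X(\flr{D}). \]
Note that the rounding is part of the notation.

A morphism of completions $\rho:(X',S')\to(X,S)$ is a \textit{covering of
degree $N\geq1$} if $\rho^{-1}(S)=S'$ as sets and
$X'\setminus S'\to X\setminus S$ is finite \'etale of degree $N$. If $N=1$
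we call it a \textit{modification}. Any morphism between two completions of
$W$ that extends the identity is a modification, since $W$ is dense and
closed in its own preimage. Logarithmic forms pull back to logarithmic
forms and $\rho^*\flr{D}\leq\flr{\rho^*D}$, so a covering induces maps
\begin{equation}\label{Eq:Pullback}
\rho^*: H^q\big(X,\OL_X^p(D)\big)\to H^q\big(X',\OL_{X'}^p(\rho^*D)\big).
\end{equation}

Besides Serre duality and GAGA, \S\ref{Sect:Indep} quotes two results.
\begin{itemize}
\item (Hironaka \cite{Hir}) If $W$ is a smooth dense open subset of a
complete variety $\overline W$, then the identity of $W$ extends to a
morphism $X\to\overline W$ from a completion $(X,S)$ of $W$ with $S$ simple.
\item (Deligne \cite[Cor.3.2.13]{HodgeII}) For a completion $(X,S)$ with
$S$ simple, the spectral sequence
\[ E_1^{p,q}=H^q\big(X,\Om_X^p(\log S)\big)\Longrightarrow
\HH^{p+q}\big(X,(\Om_X^\bullet(\log S),d)\big) \]
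degenerates at $E_1$.
\end{itemize}

\section{The independence}\label{Sect:Indep}

\subsection{The injectivity}

We begin with the usual duality argument for a generically finite map.

\begin{Lemma}\label{Lemma:Inj}
For every covering $\rho$ and all $D,p,q$, the map \eqref{Eq:Pullback} is
injective.
\end{Lemma}

\pf
Let $n=\dim X$ and $D^\vee=-D-\eps S$. The divisor $\rho^*S$ is effective
with support $S'$, so for small $\eps>0$ we have both
\[ \flr{D}+\flr{D^\vee}=-S \quad\text{and}\quad
\flr{\rho^*D}+\flr{\rho^*D^\vee}=-S'. \]
Hence the exterior product gives perfect pairings
\[ \OL_X^p(D)\otimes\OL_X^{n-p}(D^\vee)\to\Om_X^n, \qquad
\OL_{X'}^p(\rho^*D)\otimes\OL_{X'}^{n-p}(\rho^*D^\vee)\to\Om_{X'}^n, \]
which commute with pullback. Let $a\in H^q(X,\OL_X^p(D))$ be non-zero. By
Serre duality there is $b\in H^{n-q}(X,\OL_X^{n-p}(D^\vee))$ with
$\int_Xa\wedge b\neq0$. Then
\[ \int_{X'}\rho^*a\wedge\rho^*b=\deg(\rho)\int_Xa\wedge b\neq0, \]
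and so $\rho^*a\neq0$.
\qed

\subsection{The dimension count}

\begin{Lemma}\label{Lemma:Count}
Let $(X,S)$ be a completion of $W$. Suppose that $D=\frac1N\Div(g)$ for an
invertible function $g$ on $W$ and an integer $N\geq1$. Then
\eqref{Eq:Pullback} is bijective for every modification and all $p,q$.
\end{Lemma}

\pf
Let $\delta=d+\frac1N\frac{dg}{g}$. We shall show that
\begin{equation}\label{Eq:Count}
\sum_{p+q=k}\dim H^q\big(X,\OL_X^p(D)\big)
=\dim\HH^k\big(W,(\Om_W^\bullet,\delta)\big).
\end{equation}
The same formula then holds on $X'$ with the same right-hand side, so the
injections of Lemma \ref{Lemma:Inj} are bijective. Since $dg/g$ is
logarithmic, we have complexes $K_j=(\OL_X^\bullet(D+jS),\delta)$ for
$j\geq0$. Formula \eqref{Eq:Count} results from two properties of $K_0$.

\medskip
(i) \textit{$K_0$ computes $\HH^k(W,(\Om_W^\bullet,\delta))$.}
Take analytic coordinates in which $S=(x_1\cdots x_r)$, and let $a_i$ be
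the coefficient of $D$ along $(x_i)$. For $b\in\ZZ^r$ consider the complex
$L=(x^{-b}\,\Om_X^\bullet(\log S),\delta)$. For $i\leq r$, the contraction
$\iota$ with $x_i\partial/\partial x_i$ preserves $L$ and $x_iL$. By
Cartan's formula, $\delta\iota+\iota\delta$ acts on $L/x_iL$ as the scalar
$a_i-b_i$. Thus $L/x_iL$ is acyclic whenever $b_i>\flr{a_i}$. Raising the
$b_i$ one at a time, we see that each inclusion $K_j\subset K_{j+1}$ is an
analytic quasi-isomorphism. By GAGA it induces an isomorphism on algebraic
hypercohomology. The union of the $K_j$ is the direct image of
$(\Om_W^\bullet,\delta)$ under the affine morphism $W\to X$, and (i)
follows on passing to the limit.

\medskip
(ii) \textit{The spectral sequence
$H^q(X,\OL_X^p(D))\Rightarrow\HH^{p+q}(X,K_0)$ degenerates at $E_1$.}
Let $V\to W$ be the finite \'etale cover $y^N=g$. Resolving the
normalization of $X$ in $V$, we get a covering $\sigma:(Y,S_Y)\to(X,S)$
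with $S_Y$ simple. Here $\sigma^*D=\Div(y)$ and $\delta$ becomes $d+dy/y$,
so multiplication by $y$ is an isomorphism
\[ \big(\OL_Y^\bullet(\sigma^*D),\delta\big)\xrightarrow{\ \sim\ }
\big(\Om_Y^\bullet(\log S_Y),d\big). \]
By Deligne's theorem, $\sigma^*$ therefore maps our spectral sequence to
one whose differentials $d_1,d_2,\ldots$ all vanish. This map is injective
on $E_1$ by Lemma \ref{Lemma:Inj}. Hence $d_1=0$ in the source, the map is
injective on $E_2=E_1$, and so on.
\qed

\subsection{The general fibers}

Let $\pi:(X',S')\to(X,S)$ be a modification between two good
compactifications of $(U,f)$. The pole divisor on $X'$ is $P'=\pi^*P$.

\begin{Prop}\label{Prop:Terms}
For every real $\mu\geq0$ and all $p,q$, the map
\[ \pi^*:H^q\big(X,\OL_X^p(\mu P)\big)\to
H^q\big(X',\OL_{X'}^p(\mu P')\big) \]
is bijective.
\end{Prop}

\pf
A small increase of $\mu$ changes neither $\flr{\mu P}$ nor $\flr{\mu P'}$.
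So we may assume that $\mu=m/N$ with $m,N$ positive integers. For
$t\in\CC$, let $Z$ and $Z'=\pi^*Z$ be the zero divisors of $f^m-t$ on $X$
and $X'$. They are disjoint from $P$ and $P'$, because $f$ is a morphism to
$\PP^1$. By generic smoothness we can choose $t$ so that $Z$ and $Z'$ are
smooth (possibly empty) and transversal to all strata of $S$ and $S'$,
respectively. Then $\pi$ induces modifications
\begin{equation}\label{Eq:Two}
(X',S'+Z')\to(X,S+Z) \quad\text{and}\quad (Z',S'\cap Z')\to(Z,S\cap Z).
\end{equation}
The function $g=(f^m-t)^{-1}$ is invertible on $U\setminus Z$, and
\[ D:=\tfrac1N\Div(g)=\mu P-\tfrac1NZ \quad\text{satisfies}\quad
\flr{D}=\flr{\mu P}-Z. \]

The restriction $\Om_X^p(\log S)\to\Om_Z^p(\log(S\cap Z))$ is surjective.
If $z$ is a local equation of $Z$, the kernel consists of the forms
$z\alpha+dz\wedge\beta$ with $\alpha,\beta$ logarithmic along $S$; that is,
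it equals $\Om_X^p(\log(S+Z))(-Z)$. We tensor with $\OO_X(\flr{\mu P})$,
which coincides with $\OO_X$ near $Z$, and obtain the exact sequence
\begin{equation}\label{Eq:Key}
0\to\OL^p_{X,S+Z}(D)\to\OL^p_{X,S}(\mu P)\to\OL^p_{Z,S\cap Z}(0)\to0.
\end{equation}
There is the same sequence on $X'$, and pullback of forms gives a map
between the two long exact sequences of cohomology. On the outer terms of
\eqref{Eq:Key} this map is bijective, by Lemma \ref{Lemma:Count} applied to
the modifications \eqref{Eq:Two} with the functions $g$ and $1$. The five
lemma finishes the proof.
\qed

\begin{Thm}[Yu]\label{Thm:Main}
Let $X_1$ and $X_2$ be good compactifications of $(U,f)$. For all
$k\in\ZZ$ and $\lam\in\RR$ there is a canonical isomorphism
\[ \HH^k\big(X_1,F^\lam_{X_1}(\nb)\big)\cong
\HH^k\big(X_2,F^\lam_{X_2}(\nb)\big). \]
These isomorphisms are transitive. They commute with the maps induced by
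$F^{\lam'}\subset F^\lam$ for $\lam'\geq\lam$, and with the maps to
$\HdR^k(U,\nb)$.
\end{Thm}

\pf
For $\pi:X'\to X$ as above, pullback of forms is a chain map
$\pi^{-1}F_X^\lam(\nb)\to F_{X'}^\lam(\nb)$. Filter both complexes by the
degree of forms. The induced map on $E_1^{p,q}$ is that of
Prop.\ref{Prop:Terms} with $\mu=p-\lam$ if $p\geq\lam$, and both terms
vanish if $p<\lam$. Hence
\[ \pi^*:\HH^k\big(X,F_X^\lam(\nb)\big)\to
\HH^k\big(X',F_{X'}^\lam(\nb)\big) \]
is an isomorphism. It commutes with change of $\lam$ and with restriction
to $U$.

Any finite collection of good compactifications is dominated by a single
one: resolve the closure of the diagonal copy of $U$ in their product.
Choose $\pi_i:X\to X_i$ for $i=1,2$, and take $(\pi_2^*)^{-1}\pi_1^*$ as the
required isomorphism. It is unchanged when $X$ is replaced by a good
compactification dominating it. Since a morphism extending the identity of
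$U$ is unique, this proves that it is independent of $X$ and transitive.
\qed

\bigskip
In particular the irregular Hodge filtration on $\HdR^k(U,\nb)$ is well
defined. By the five lemma, so is the hypercohomology of the graded pieces
$\Gr^\lam(\nb)$.

\bigskip
\noindent\textit{Remark.}
The differential $\nb$ plays no role in Prop.\ref{Prop:Terms}. The same
proof thus applies to $u\,d+v\,df$ for any $u,v\in\CC$, which includes the
Higgs differential $df$ considered in \cite{CY}.

\section{The direct images}\label{Sect:Local}

Using very ample divisors in place of the fibers of $f$, we obtain a
statement about sheaves. For $D=0$ it is well known; see \cite{EV82} and
\cite[Thm.31.1]{MP}. For a single blowup, compare \cite[Lemma 1.6]{Yu} and
\cite{Koi}.

\begin{Prop}\label{Prop:Local}
Let $\pi:(X',S')\to(X,S)$ be a modification and $D$ a real divisor
supported on $S$. Then $\OL_X^p(D)\to R\pi_*\OL_{X'}^p(\pi^*D)$ is a
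quasi-isomorphism for every $p$.
\end{Prop}

\pf
Denote the cone of this map by $C(S,D)$. It is bounded, with coherent
cohomology sheaves. After a small increase of its coefficients, we may
assume that $D$ is rational.

Suppose first that $X$ is projective. We use induction on $\dim X$, the
case of dimension zero being trivial. Let $H$ be a general member of a very
ample linear system. By Bertini's theorem, $H$ and $\pi^*H$ are smooth and
transversal to the strata of $S$ and $S'$. In particular rounding commutes
with restriction to them. For $0<c\leq1$ we have, as in \eqref{Eq:Key}, the
exact sequence
\[ 0\to\OL^p_{X,S+H}(D-cH)\to\OL^p_{X,S}(D)\to
\OL^p_{H,S\cap H}(D|_H)\to0 \]
and its analogue on $X'$. The induction hypothesis for $H$ gives
\begin{equation}\label{Eq:Cone}
C(S,D)\simeq C(S+H,D-cH).
\end{equation}
Fix one such divisor and call it $A$. For large $k$, the divisor
$D_k=D+(k-1)A$ is ample. Choose $N$ such that $ND_k$ is integral and very
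ample, and a general $H\in|ND_k|$. The projection formula and two
applications of \eqref{Eq:Cone} yield
\[ C(S,D)\otimes\OO_X(kA)\simeq C(S+A,D_k)\simeq
C\big(S+A+H,D_k-\tfrac1NH\big). \]
As $ND_k-H$ is principal, the last complex has no hypercohomology by Lemma
\ref{Lemma:Count}. For large $k$, the cohomology sheaves of the first
complex are globally generated and have no higher cohomology. They must
therefore vanish.

It remains to remove the projectivity. The assertion makes sense for
non-complete $X$ and proper $\pi$, and it is \'etale local on $X$. Suppose
that $S'$ is simple. After localizing, $X$ is affine and $S$ is simple as
well. Embed $X$ in a projective completion $\overline X$ of $X\setminus S$,
and then $X'$ in a completion of the same variety lying over $\overline X$.
This is possible by Nagata's compactification theorem and the existence of
log resolutions that are isomorphisms over the simple normal crossing locus
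\cite[Resolution Lemma]{Sz}. Since $\pi$ is proper, the preimage of $X$ is
$X'$, and the projective case applies. Finally, for arbitrary $S'$, choose a
modification $X''\to X'$ with simple boundary. The assertions for
$X''\to X'$ and $X''\to X$ imply the one for $\pi$.
\qed

\bigskip
On a good compactification write $S=P_{\mathrm{red}}+T$. In \cite{Yu} the
filtration on the cohomology with compact support is defined by the
complexes $F^\lam_{\mathrm{c},X}(\nb)=F^\lam_X(\nb)(-T)$.

\begin{Cor}
For a modification $\pi:X'\to X$ between good compactifications of $(U,f)$
and any $\lam\in\RR$, the maps
\[ F_X^\lam(\nb)\to R\pi_*F_{X'}^\lam(\nb) \quad\text{and}\quad
F_{\mathrm{c},X}^\lam(\nb)\to R\pi_*F_{\mathrm{c},X'}^\lam(\nb) \]
are quasi-isomorphisms. In particular the hypercohomology of
$F^\lam_{\mathrm{c},X}(\nb)$ is also independent of $X$.
\end{Cor}

\pf
It suffices to treat each degree $p\geq\lam$ separately. Put $\mu=p-\lam$.
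For the first map apply Prop.\ref{Prop:Local} to $D=\mu P$. For the second
apply it to $D=(\mu+\eps)P-\eps^2T$. Writing $S'=P'_{\mathrm{red}}+T'$, we
have $\flr{D}=\flr{\mu P}-T$ and $\flr{\pi^*D}=\flr{\mu P'}-T'$ for small
$\eps>0$, as required.
\qed

\end{document}
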